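\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Os}{O^{\star}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\parag}[1]{\par\smallbreak\noindent{\bf\em #1}\ }

\title[The height of random non-plane binary trees]
{A short proof of the theta law for the height of random non-plane binary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Broutin and Flajolet proved that the height of a uniformly random non-plane
unlabelled binary tree obeys a theta law, centrally, locally and in the sense of
moments. We give a short, self-contained proof of these three results that never
leaves the closed disc of convergence. The error in the classical approximation of
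the height generating functions satisfies a linear recurrence whose multiplier has
nonnegative coefficients. The triangle inequality therefore bounds it on the whole
disc at once, and dominated convergence finishes the proof. Deviation estimates, a
speed of convergence and the limit laws of the diameter follow from the same bound.
\end{abstract}

\maketitle

\section*{\bf Introduction}

An \emph{Otter tree} is a finite rooted tree, taken up to isomorphism, in which
every node has either two children or none. Its \emph{size} is its number of
leaves, and its \emph{height} is the largest number of edges between the root and
a leaf. This note concerns the height $H_n$ of an Otter tree chosen uniformly
among those of size~$n$.

For labelled or plane trees, the study of height goes back to R\'enyi and
Szekeres~\cite{ReSz67} and to de Bruijn, Knuth and Rice~\cite{BrKnRi72}. Flajolet
and Odlyzko~\cite{FlOd82} treated all simple varieties, and local laws appear
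in~\cite{FlGaOdRi93}. Broutin and Flajolet~\cite{BrFl12} adapted the method
of~\cite{FlOd82} to Otter trees. They obtained the limit law of $H_n/\sqrt n$, its
local form and the asymptotics of the moments, which are
Theorems~\ref{clt}--\ref{mom} below. Drmota and Gittenberger~\cite{DrGi10} dealt
with unlabelled trees of unrestricted degrees. The method of~\cite{BrFl12} is to
take reciprocals in a quadratic recurrence and to follow its orbits outside the
disc of convergence, in a ``tube'' and a ``sandclock''. This calls for upper
bounds, lower bounds and control of complex arguments, in several ranges of the
height. Reciprocals are also the basis of recent work on plane
trees~\cite{BoGeNu26}.

A second route is probabilistic. Marckert and Miermont~\cite{MaMi11} and Haas and
Miermont~\cite{HaMi12} showed that rescaled Otter trees converge to the continuum
random tree. Panagiotou and Stufler~\cite{PaSt18} found a short proof, with
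sub-Gaussian tail bounds, by reduction to conditioned Galton--Watson trees. This
route recovers Theorems~\ref{clt} and~\ref{mom}, but it rests on Aldous's
invariance principle~\cite{Aldous93} and on the law of the maximum of a Brownian
excursion. It does not give the local law.

The proof below needs neither a continuation of the recurrence beyond the disc nor
a limiting tree. The generating functions, the shape of their approximation and
the final Laplace integral are those of~\cite{FlOd82,BrFl12}. The idea of not
crossing the circle of convergence is also old: it is used in~\cite{ReSz67}, it is
mentioned and set aside as technically harder in~\cite{BrFl12}, and the
branching-process treatments of Kennedy~\cite{Kennedy75} and
Kolchin~\cite{Kolchin86} are in a similar spirit. What we have not found elsewhere
is the content of \S\ref{sec:main}, namely the linear recurrence~\eqref{recD} and
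the positivity of its multiplier. That section takes the place of
Sections~2--4 of~\cite{BrFl12}.

The proof of Theorems~\ref{clt}--\ref{mom} ends with \S\ref{sec:limit}. It borrows
three textbook facts, each stated where it is used: Darboux's lemma, one Laplace
transform and, only to see that the limit density does not vanish, Poisson's
summation formula. Deviations (\S\ref{sec:dev}) and the diameter
(\S\ref{sec:diam}) are complements.

\section{\bf Trees and generating functions}\label{sec:gf}

Throughout, $c$ and $C$ denote positive constants that may change from line to
line, square roots are principal, and the argument $z$ of a generating function is
often omitted.

\parag{Tree enumeration.}
Let $Y_n$ count Otter trees of size $n$, and let
$y(z)=\sum Y_nz^n=z+z^2+\cdots$ have radius of convergence $\rho$. A tree is a
leaf or an unordered pair of trees, so $y=z+\frac12y^2+\frac12y(z^2)$.
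Equivalently,
\begin{equation}\label{eqy}
2y-y^2=F,\qquad\text{where}\quad F(z):=2z+y(z^2).
\end{equation}
We parametrize the outer part of the disc $|z|\le\rho$ by
\[
z=\rho e^{-s},\qquad s\in\mathcal R:=\{s:\ 0\le\Re s\le1,\ |\Im s|\le\pi\}.
\]
The following facts are classical, and we include their proof.

\begin{lemma}[Otter~\cite{Otter48}]\label{lem:otter}
One has $\frac14\le\rho\le\frac12$ and $y(\rho)=F(\rho)=1$. With
$\lambda:=\sqrt{2\rho+2\rho^2y'(\rho^2)}$,
\begin{equation}\label{Yn}
Y_n=\frac{\lambda}{2\sqrt\pi}\,\rho^{-n}n^{-3/2}\bigl(1+O(1/n)\bigr),
\end{equation}
and, uniformly for $s\in\mathcal R$,
\begin{equation}\label{sing}
1-y=\lambda\sqrt s+O(|s|),\qquad |y|\le1-c\sqrt{|s|}.
\end{equation}
\end{lemma}

\begin{proof}
Comparison with plane trees gives $Y_n\le4^n$, so $\rho\ge\frac14$. Since
$1-F=(1-y)^2\ge0$ on $[0,\rho)$, we have $\rho\le\frac12$ and $F(\rho)\le1$, and
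$F$ is analytic in the larger disc $|z|<\sqrt\rho$. If $|z|\le\rho$ and $z\ne\rho$,
then $\Re F(z)<F(\rho)\le1$. Hence $y=1-\sqrt{1-F}$, and $F(\rho)=1$, for otherwise
$y$ would be analytic in a disc of radius greater than~$\rho$. As
$\rho F'(\rho)=\lambda^2>0$, we obtain
\begin{equation}\label{phi}
1-y=\varphi(z)\sqrt{1-z/\rho},\qquad\varphi(\rho)=\lambda,
\end{equation}
with $\varphi$ analytic in a neighbourhood of $|z|\le\rho$. For such a function
and $\alpha\notin\mathbb Z$, Darboux's lemma~\cite[Ch.~VI]{FlSe09} states that
\[
[z^n]\,\varphi(z)(1-z/\rho)^\alpha
=\frac{\rho^{-n}n^{-\alpha-1}}{\Gamma(-\alpha)}\bigl(\varphi(\rho)+O(1/n)\bigr),
\]
which gives~\eqref{Yn}. The first part of~\eqref{sing} follows from~\eqref{phi}.
It implies the second part near $s=0$, because $|\arg\sqrt s|\le\pi/4$. Away from
$s=0$, use compactness and the strict inequality $|y(z)|<y(\rho)=1$, which holds
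because $Y_1,Y_2>0$.
\end{proof}

\parag{Height.}
Let $y_h$ be the generating function of trees of height at most $h$. Then $y_0=z$
and $y_{h+1}=z+\frac12y_h^2+\frac12y_h(z^2)$. The series $e_h:=y-y_h$ counts trees
of height greater than $h$, and $g_{h+1}:=e_h-e_{h+1}$ counts trees of height
exactly $h+1$. Subtracting the equations for $y$ and $y_{h+1}$ gives
\begin{equation}\label{rec}
e_{h+1}=ye_h-\tfrac12e_h^2+p_h,\qquad\text{where}\quad p_h(z):=\tfrac12e_h(z^2).
\end{equation}
Put $\eps_h:=e_h(\rho)$. A tree of height greater than $h$ has more than $h$
leaves. Therefore $0<\eps_h\le\sum_{n>h}Y_n\rho^n\to0$, and
\begin{equation}\label{polya}
|p_h(z)|\le\rho^h\eps_h\le2^{-h}\eps_h\qquad(|z|\le\rho).
\end{equation}

\parag{Strategy and overview of the results.}
The expected approximation~\cite{FlOd82,BrFl12} is
$e_h\approx2y^h(1-y)/(1-y^h)$. We measure its error \emph{with denominators
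cleared}, by
\begin{equation}\label{defD}
\Delta_h:=S_he_h-2y^h,\qquad\text{where}\quad S_h:=1+y+\dots+y^{h-1},\quad S_0:=0.
\end{equation}
(In the notation of \cite[Proposition~3]{BrFl12}, $\Delta_h=-2e_hR_h$.) We show in
\S\ref{sec:main} that $\Delta_h\to0$ uniformly on the closed disc, and we obtain a
bound on $|e_h|$ that justifies passing to the limit in Cauchy's formula. For
$x>0$, set
\[
\Theta(x):=\sum_{k\ge1}(k^2x^2-2)e^{-k^2x^2/4},\qquad
\vartheta(x):=-\Theta'(x)=\frac1{2x}\sum_{k\ge1}(k^4x^4-6k^2x^2)e^{-k^2x^2/4}.
\]
The results to be proved are Theorems 1--3 of~\cite{BrFl12}.

\begin{theorem}[Limit law of height]\label{clt}
For every $x>0$, $\Pr(H_n\ge\lambda^{-1}x\sqrt n)\to\Theta(x)$ as $n\to\infty$.
\end{theorem}

\begin{theorem}[Local limit law of height]\label{llt}
As $n\to\infty$, uniformly over the integers $h$ for which $x=\lambda h/\sqrt n$
lies in a given compact subset of $(0,\infty)$,
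\[
\Pr(H_n=h)\sim\frac{\lambda}{\sqrt n}\,\vartheta(x).
\]
\end{theorem}

\begin{theorem}[Moments of height]\label{mom}
As $n\to\infty$, one has $\Ex[H_n]\sim\frac2\lambda\sqrt{\pi n}$ and, for every
real $r>1$,
\[
\Ex[H_n^r]\sim r(r-1)\zeta(r)\Gamma(r/2)\Bigl(\frac2\lambda\Bigr)^rn^{r/2}.
\]
\end{theorem}

\section{\bf Main approximation in the closed disc}\label{sec:main}

In this section $z$ is any point with $|z|\le\rho$, and
\[
\kappa:=1-\tfrac15(1-|y|)\in[\tfrac45,1].
\]

\begin{lemma}[Two linear recurrences]\label{lem:lin}
For all $h\ge0$,
\begin{align}
e_{h+1}&=A_he_h+p_h,
 &A_h&:=\tfrac12(y+y_h),\label{recE}\\
\Delta_{h+1}&=B_h\Delta_h-\tfrac12e_h^2+S_{h+1}p_h,
 &B_h&:=\tfrac12(F+yy_h).\label{recD}
\end{align}
Both $|A_h|$ and $|B_h|$ are at most $\kappa\,(1-\frac12\eps_h)$.
\end{lemma}

\begin{proof}
Equation~\eqref{recE} restates~\eqref{rec}. Since $S_{h+1}=S_h+y^h=1+yS_h$,
\begin{align*}
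\Delta_{h+1}
&=(S_h+y^h)\,ye_h-\tfrac12(1+yS_h)\,e_h^2+S_{h+1}p_h-2y^{h+1}\\
&=y(1-\tfrac12e_h)\,(S_he_h-2y^h)-\tfrac12e_h^2+S_{h+1}p_h.
\end{align*}
By~\eqref{eqy}, $y(1-\frac12e_h)=\frac12(2y-y^2+yy_h)=B_h$, which
proves~\eqref{recD}.

Let $\eta:=y_h(\rho)=1-\eps_h$, so that $\frac14\le\rho\le\eta\le1$. The series
$F$ and $y_h$ have nonnegative coefficients, so $|F|\le1$ and $|y_h|\le\eta$.
Moreover $|y|+\eta\le1+|y|\eta$. Thus $|A_h|$ and $|B_h|$ are both at most
\[
\frac{1+|y|\eta}2
=\frac{1+\eta}2\Bigl(1-\frac{\eta}{1+\eta}\,(1-|y|)\Bigr)
\le(1-\tfrac12\eps_h)\,\kappa.\qedhere
\]
\end{proof}

\begin{proposition}[Main estimate]\label{prop:main}
Uniformly for $|z|\le\rho$ and $h\ge2$,
\[
|e_h|\le C\,\frac{\kappa^h}{h},\qquad
|\Delta_h|\le C\,\frac{\kappa^h\log h}{h}.
\]
\end{proposition}

\begin{proof}
We compare both sequences with $w_h:=\kappa^h\eps_h$. At the point $\rho$,
Equation~\eqref{rec} gives $\eps_{h+1}\ge\eps_h(1-\frac12\eps_h)$. Together with
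Lemma~\ref{lem:lin} and~\eqref{polya}, this yields
\[
\frac{w_{h+1}}{w_h}\ge\kappa(1-\tfrac12\eps_h)
\ge\max\bigl\{|A_h|,\,|B_h|,\,\tfrac25\bigr\},
\qquad |p_h|\le(\tfrac58)^hw_h.
\]
Dividing~\eqref{recE} by $w_{h+1}$, we find
\[
\frac{|e_{h+1}|}{w_{h+1}}\le\frac{|e_h|}{w_h}+\tfrac52(\tfrac58)^h.
\]
Since $|e_0|\le w_0$, summation gives $|e_h|\le8w_h$. Now divide~\eqref{recD} by
$w_{h+1}$, and use $\frac12|e_h|^2\le32\eps_hw_h$ and $|S_{h+1}|\le h+1$:
\[
\frac{|\Delta_{h+1}|}{w_{h+1}}
\le\frac{|\Delta_h|}{w_h}+80\,\eps_h+\tfrac52(h+1)(\tfrac58)^h.
\]
Since $|\Delta_0|/w_0=2/(1-\rho)\le4$, summation gives
\begin{equation}\label{sumD}
|\Delta_h|\le\kappa^h\eps_h\Bigl(22+80\sum_{j<h}\eps_j\Bigr).
\end{equation}

It remains to estimate $\eps_h$, and~\eqref{sumD} does this too. At $z=\rho$ we
have $\Delta_h=h\eps_h-2$, and the last factor in~\eqref{sumD} is $o(h)$ because
$\eps_j\to0$. Thus $h\eps_h-2=o(h\eps_h)$, that is, $\eps_h\sim2/h$. Substituting
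this into $|e_h|\le8w_h$ and~\eqref{sumD} completes the proof.
\end{proof}

The relation $\eps_h\sim2/h$, obtained on the way, is the analogue of Kolmogorov's
estimate for the survival probability of a critical branching process.

\section{\bf Asymptotic analysis and distribution estimates}\label{sec:asy}

Let $z=\rho e^{-s}$. We write $f_h=\Os(M_h)$ when there are $c,C>0$ such that
\[
|f_h|\le CM_h\,e^{-ch\sqrt{|s|}}\qquad\text{for all $s\in\mathcal R$ and $h\ge2$}.
\]
Decreasing $c$ shows that $\sqrt s\cdot\Os(M_h)=\Os(M_h/h)$. By~\eqref{sing}, both
$y^h$ and $\kappa^h$ are $\Os(1)$. Hence any quantity that is $O(2^{-h})$, such as
$p_h$, is $\Os(h^{-m})$ for every $m$. Proposition~\ref{prop:main} and~\eqref{rec}
now give
\begin{equation}\label{star}
\begin{gathered}
e_h=\Os(h^{-1}),\qquad\Delta_h=\Os(h^{-1}\log h),\\
g_{h+1}=(1-y)e_h+\tfrac12e_h^2-p_h=\Os(h^{-2}).
\end{gathered}
\end{equation}

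\subsection{Limit laws and moments}\label{sec:limit}
We denote the inverse Laplace transform, evaluated at~$1$, by
\[
\Lap[\Phi]:=\frac1{2i\pi}\int_{1-i\infty}^{1+i\infty}\Phi(t)\,e^t\,dt.
\]

\begin{lemma}[Transfer to coefficients]\label{lem:transfer}
Let $f_h$ be power series, absolutely convergent for $|z|\le\rho$, such that
$f_h=\Os(h^{-m})$.
\begin{enumerate}
\item[$(i)$] For $2\le h\le n$, one has
$\rho^n[z^n]f_h=O\bigl(h^{-m-2}e^{-ch^2/n}\bigr)$.
\item[$(ii)$] Let $n\to\infty$, with $h/\sqrt n$ tending to a positive limit. If
$n^{m/2}f_h(\rho e^{-t/n})\to\Phi(t)$ for each $t$ with $\Re t=1$, then
$n^{1+m/2}\rho^n[z^n]f_h\to\Lap[\Phi]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $a\in[0,1]$, Cauchy's formula reads
\begin{equation}\label{cauchy}
\rho^n[z^n]f_h=\frac1{2\pi}\int_{-\pi}^{\pi}f_h(\rho e^{-s})\,e^{ns}\,d\theta,
\qquad s=a+i\theta.
\end{equation}
Let $c\le1$ be the constant in the hypothesis. Since
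$\sqrt{|s|}\ge\frac12(\sqrt a+\sqrt{|\theta|})$, the integral is
$O(h^{-m-2}e^{na-ch\sqrt a/2})$, and the choice $\sqrt a=ch/(4n)$ proves~$(i)$.
For~$(ii)$, take $a=1/n$ and $t=ns$. After multiplication by $n^{m/2}$, the
integrand is $O(e^{-c'\sqrt{|t|}})$ for some fixed $c'>0$, so dominated
convergence applies.
\end{proof}

We shall use the classical transform~\cite[29.3.82]{AbSt64}
\begin{equation}\label{levy}
\Lap\bigl[e^{-b\sqrt t}\bigr]=\frac{b}{2\sqrt\pi}\,e^{-b^2/4}\qquad(b>0).
\end{equation}
On the line of integration, $\Re\sqrt t=\sqrt{(1+|t|)/2}$. This justifies the
differentiations and summations under $\Lap$ that follow. Differentiating
\eqref{levy} gives
$\Lap[\sqrt t\,e^{-b\sqrt t}]=(b^2-2)e^{-b^2/4}/(4\sqrt\pi)$. The function
\[
E(x,t):=\frac{2\sqrt t}{e^{x\sqrt t}-1}=2\sqrt t\sum_{k\ge1}e^{-kx\sqrt t}
\]
satisfies $-\partial_xE=\sqrt t\,E+\frac12E^2$, and therefore
\begin{equation}\label{LE}
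\Lap[E]=\frac{\Theta(x)}{2\sqrt\pi},\qquad
\Lap\bigl[\sqrt t\,E+\tfrac12E^2\bigr]=\frac{\vartheta(x)}{2\sqrt\pi}.
\end{equation}

\begin{proof}[Proof of Theorems~\ref{clt} and~\ref{llt}]
Let $h=h(n)$ be any integers with $\lambda h/\sqrt n\to x>0$. Fix $t$ with
$\Re t=1$ and put $z=\rho e^{-t/n}$. By~\eqref{sing},
$\sqrt n(1-y)\to\lambda\sqrt t$ and $y^h\to e^{-x\sqrt t}\ne1$. Since
$\Delta_h\to0$, Equation~\eqref{defD} and the expression of $g_{h+1}$
in~\eqref{star} give
\begin{equation}\label{pointwise}
\sqrt n\,e_h=\sqrt n\,(1-y)\,\frac{2y^h+\Delta_h}{1-y^h}\to\lambda E,\qquad
n\,g_{h+1}\to\lambda^2\bigl(\sqrt t\,E+\tfrac12E^2\bigr).
\end{equation}
Apply Lemma~\ref{lem:transfer}$(ii)$ with $m=1$ and $m=2$, use~\eqref{LE}, and
divide by~\eqref{Yn}. The result is
\[
\Pr(H_n>h)\to\Theta(x),\qquad\sqrt n\,\Pr(H_n=h+1)\to\lambda\vartheta(x).
\]
The first limit, with $h=\lceil\lambda^{-1}x\sqrt n\rceil-1$, is
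Theorem~\ref{clt}. The second holds along every sequence with
$\lambda h/\sqrt n\to x$, and $\vartheta$ is continuous, so it is uniform on
compact sets.

To write it as an equivalence, as in Theorem~\ref{llt}, we check that
$\vartheta>0$. For $x^2>6$, every term of the series defining $\vartheta$ is
positive. For $x^2\le6$, differentiate Poisson's formula
$x\sum_{k\in\mathbb Z}e^{-k^2x^2/4}=2\sqrt\pi\sum_{k\in\mathbb Z}e^{-4\pi^2k^2/x^2}$
to get
\[
1-\Theta(x)=32\pi^{5/2}\sum_{k\ge1}k^2x^{-3}e^{-4\pi^2k^2/x^2}.
\]
Each term has a positive derivative as long as $x^2<8\pi^2/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mom}]
By Lemma~\ref{lem:transfer}$(i)$ and~\eqref{Yn},
$\Pr(H_n>h)\le C(\sqrt n/h)^3e^{-ch^2/n}$ for $2\le h\le n$. Probabilities are at
most~$1$ and $H_n<n$, so
\begin{equation}\label{gauss}
\Pr(H_n\ge h)\le Ce^{-ch^2/n}\qquad\text{for all $n\ge1$ and all real $h\ge0$}.
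\end{equation}
By Theorem~\ref{clt} and dominated convergence, for $r\ge1$,
\[
\Ex\bigl[(\lambda H_n/\sqrt n)^r\bigr]
=\int_0^\infty rx^{r-1}\,\Pr(H_n\ge\lambda^{-1}x\sqrt n)\,dx
\to\int_0^\infty rx^{r-1}\Theta(x)\,dx.
\]
For $r>1$ we may integrate term by term, and the limit equals
\[
r\zeta(r)\int_0^\infty x^{r-1}(x^2-2)e^{-x^2/4}\,dx
=2^rr(r-1)\zeta(r)\Gamma(r/2).
\]
Since $0\le\Theta(x)\le Ce^{-cx^2}$, the limit is continuous in $r\ge1$. Letting
$r\downarrow1$ gives the value $2\sqrt\pi$ at $r=1$.
\end{proof}

\subsection{Deviations and speed of convergence}\label{sec:dev}
The bound~\eqref{gauss}, already known from~\cite{PaSt18}, gives
$\Pr(H_n\ge un)\le Ce^{-nI(u)}$ with $I(u)=cu^2$. This implies the large deviation
statement \cite[Theorem~5]{BrFl12}, although the proof given there produces a
different, explicit rate function. Moderate deviations follow by keeping track of
the errors in~\eqref{pointwise}.

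\begin{theorem}[Speed of convergence]\label{speed}
Uniformly for real $h=\lambda^{-1}x\sqrt n$ with $3\le h\le n$,
\[
\Pr(H_n\ge h)=\Theta(x)+O\Bigl(\frac{\log n}{x^4\sqrt n}\Bigr).
\]
If $h$ is an integer, then also
$\displaystyle\frac{\sqrt n}\lambda\,\Pr(H_n=h)
=\vartheta(x)+O\Bigl(\frac{\log n}{x^5\sqrt n}\Bigr)$.
\end{theorem}

\begin{proof}
First let $h\in[2,n]$ be an integer. Put $\sigma:=\lambda\sqrt s$ and
$\widehat e_h:=2\sigma/(e^{h\sigma}-1)$, for $s\ne0$. By~\eqref{sing},
$y-e^{-\sigma}=O(|s|)$, and both $|y|$ and $|e^{-\sigma}|$ are at most
$e^{-c\sqrt{|s|}}$. Hence $y^h-e^{-h\sigma}=h|s|\,\Os(1)=\sigma\,\Os(1)$. From
$(1-y^h)e_h=(1-y)(2y^h+\Delta_h)$ and~\eqref{star}, we get
\begin{align*}
(1-e^{-h\sigma})(e_h-\widehat e_h)
&=(e_h+2\sigma)(y^h-e^{-h\sigma})+2(1-y-\sigma)y^h+(1-y)\Delta_h\\
&=\sigma\,\Os(h^{-1}\log h).
\end{align*}
As $\Re\sigma\ge|\sigma|/\sqrt2$, and $1/(1-e^{-v})\le1+1/v$ for $v>0$, we have
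$|\sigma/(1-e^{-h\sigma})|\le|\sigma|+\sqrt2/h$. It follows that
\[
e_h=\widehat e_h+\Os(h^{-2}\log h),\qquad
g_{h+1}=\sigma\widehat e_h+\tfrac12\widehat e_h^{\,2}+\Os(h^{-3}\log h).
\]
It also follows that $|\widehat e_h|\le Ch^{-1}e^{-ch\sqrt{|s|}}$ in the whole
half-plane $\Re s\ge0$.

Insert these estimates into~\eqref{cauchy} with $a=1/n$. The error terms
contribute $O(h^{-4}\log h)$ and $O(h^{-5}\log h)$, respectively. Extending the
integrals of the main terms to all real $\theta$ costs $O(e^{-ch})$. Since
$\widehat e_h=\lambda n^{-1/2}E(x,ns)$, the extended integrals are evaluated
by~\eqref{LE}. Division by~\eqref{Yn} then gives
\begin{align*}
\Pr(H_n>h)&=\Theta(x)\bigl(1+O(1/n)\bigr)+O(x^{-4}n^{-1/2}\log n),\\
\lambda^{-1}\sqrt n\,\Pr(H_n=h+1)
&=\vartheta(x)\bigl(1+O(1/n)\bigr)+O(x^{-5}n^{-1/2}\log n).
\end{align*}
Finally, $\Theta(x)=\sum_k\psi(kx)$ for a Schwartz function $\psi$, so
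$\Theta^{(j)}(x)=O(x^{-m})$ on $(0,\infty)$ whenever $m>j+1$. The error terms
therefore absorb the factors $1+O(1/n)$. They also absorb the shift of $x$ by at
most $\lambda/\sqrt n$ that occurs when the estimates are applied to
$\lceil h\rceil-1$, for real $h\in[3,n]$.
\end{proof}

Fix $A\in(0,\sqrt2)$. For $A/\sqrt{\log n}\le x\le A\sqrt{\log n}$, the first error
term in Theorem~\ref{speed} is $O(n^{-1/2}\log^3n)$. If in addition $x\to\infty$,
then $\Pr(H_n\ge\lambda^{-1}x\sqrt n)\sim x^2e^{-x^2/4}$, because
$e^{-x^2/4}\ge n^{-A^2/4}$. This is the moderate deviation statement
\cite[Theorem~4]{BrFl12}. For $x$ bounded away from~$0$, the speed is
$O(n^{-1/2}\log n)$, as was suggested, but not proved, in~\cite{BrFl12}.

\section{\bf The diameter of unrooted trees}\label{sec:diam}

Consider unrooted unlabelled trees with all degrees equal to $1$ or $3$. Let $U_n$
be the number of those with $n$ leaves, and let $D_n$ be the diameter of a
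uniformly chosen one. We follow the reduction to rooted trees used
in~\cite{BrFl12}, and recover its Theorems 6 and~7. Set
\[
\widetilde\vartheta(x):=\frac1{768}\sum_{k\ge1}k(k^2-1)
(k^5x^5-80k^3x^3+960kx)\,e^{-k^2x^2/16}.
\]

\begin{theorem}[Limit laws of diameter]
Uniformly over the integers $d$ for which $x=\lambda d/\sqrt n$ lies in a given
compact subset of $(0,\infty)$, one has
$\sqrt n\,\Pr(D_n=d)=\lambda\widetilde\vartheta(x)+o(1)$. For every $x>0$,
\[
\Pr(D_n\ge\lambda^{-1}x\sqrt n)\to\int_x^\infty\widetilde\vartheta(v)\,dv.
\]
\end{theorem}

\begin{proof}
By Otter's dissimilarity theorem~\cite{Otter48}, the number of vertex orbits of a
tree, minus its number of edge orbits, plus its number of symmetric edges,
equals~$1$. Summing over trees gives
\[
\sum_nU_nz^n=zy+\tfrac16y^3+\tfrac12y\cdot y(z^2)+\tfrac13y(z^3)
-\tfrac12y^2+\tfrac12y(z^2).
\]
By~\eqref{eqy}, this is $\frac13(1-y)^3$ plus a function analytic for
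$|z|<\sqrt\rho$. Then~\eqref{phi} and Darboux's lemma give
$U_n\sim\lambda^3\rho^{-n}n^{-5/2}/(4\sqrt\pi)$.

Let $u_d$ be the generating function of trees of diameter $d$. Cutting a tree at
its central edge or central vertex shows that
\begin{align*}
u_{2h+1}&=\tfrac12\bigl(g_h^2+g_h(z^2)\bigr),\\
u_{2h+2}&=\tfrac12\bigl(g_h^2+g_h(z^2)\bigr)y_{h-1}
+\tfrac16g_h^3+\tfrac12g_h\cdot g_h(z^2)+\tfrac13g_h(z^3).
\end{align*}
The terms in $z^2$ and $z^3$ are $O(2^{-h})$, as in~\eqref{polya}, so both series
are $\Os(h^{-4})$. Let $\lambda d/\sqrt n\to x$ and $z=\rho e^{-t/n}$. Then
$y_{h-1}\to1$, and~\eqref{pointwise} at $x/2$ gives, for either parity of $d$,
\[
n^2u_d\to\frac{2\lambda^4t^2e^{-x\sqrt t}}{(1-e^{-x\sqrt t/2})^4}
=\frac{\lambda^4t^2}{3}\sum_{k\ge1}k(k^2-1)e^{-kx\sqrt t/2}.
\]
Four differentiations of~\eqref{levy} give
$\Lap[t^2e^{-b\sqrt t}]=(b^5-20b^3+60b)e^{-b^2/4}/(32\sqrt\pi)$. The local law now
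follows from Lemma~\ref{lem:transfer}$(ii)$ with $m=4$. Part~$(i)$ of the same
lemma gives $\Pr(D_n=d)=O(n^{5/2}d^{-6})$, so the local law may be summed over
$d\ge\lambda^{-1}x\sqrt n$ by dominated convergence.
\end{proof}

\section{\bf Conclusion}

The argument is short for two reasons. First, nothing is ever divided by $e_h(z)$
at a complex point. There is thus no need to bound this quantity from below, to
follow its argument, or to compare the term $e_h(z^2)$ with $e_h(z)^2$. Second, the
multiplier $y(1-\frac12e_h)$ has nonnegative coefficients, as one sees after
using~\eqref{eqy}. The whole disc is then controlled by the single positive
sequence $e_h(\rho)$. The resulting bounds decay like $e^{-ch\sqrt{|s|}}$, so an
ordinary circle can replace the Hankel contour.

\begin{thebibliography}{99}

\bibitem{AbSt64}
M.~Abramowitz and I.~A. Stegun.
\emph{Handbook of Mathematical Functions}. National Bureau of Standards, 1964.

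\bibitem{Aldous93}
D.~Aldous. The continuum random tree III.
\emph{Ann. Probab.} 21:248--289, 1993.

\bibitem{BoGeNu26}
O.~Bodini, A.~Genitrini, and K.~Nurligareev.
The distribution of the deepest leaves in binary trees. arXiv:2605.12821, 2026.

\bibitem{BrFl12}
N.~Broutin and P.~Flajolet.
The distribution of height and diameter in random non-plane binary trees.
\emph{Random Structures Algorithms} 41:215--252, 2012.
Numbering refers to arXiv:1009.1515.

\bibitem{BrKnRi72}
N.~G. de~Bruijn, D.~E. Knuth, and S.~O. Rice.
The average height of planted plane trees.
In \emph{Graph Theory and Computing}, pages 15--22. Academic Press, 1972.

\bibitem{DrGi10}
M.~Drmota and B.~Gittenberger. The shape of unlabeled rooted random trees.
\emph{European J. Combin.} 31:2028--2063, 2010.

\bibitem{FlGaOdRi93}
P.~Flajolet, Z.~Gao, A.~Odlyzko, and B.~Richmond.
The distribution of heights of binary trees and other simple trees.
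\emph{Combin. Probab. Comput.} 2:145--156, 1993.

\bibitem{FlOd82}
P.~Flajolet and A.~Odlyzko.
The average height of binary trees and other simple trees.
\emph{J. Comput. System Sci.} 25:171--213, 1982.

\bibitem{FlSe09}
P.~Flajolet and R.~Sedgewick.
\emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem{HaMi12}
B.~Haas and G.~Miermont.
Scaling limits of Markov branching trees with applications to Galton--Watson and
random unordered trees. \emph{Ann. Probab.} 40:2589--2666, 2012.

\bibitem{Kennedy75}
D.~P. Kennedy. The Galton--Watson process conditioned on the total progeny.
\emph{J. Appl. Probab.} 12:800--806, 1975.

\bibitem{Kolchin86}
V.~F. Kolchin. \emph{Random Mappings}. Optimization Software, 1986.

\bibitem{MaMi11}
J.-F. Marckert and G.~Miermont.
The CRT is the scaling limit of unordered binary trees.
\emph{Random Structures Algorithms} 38:467--501, 2011.

\bibitem{Otter48}
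R.~Otter. The number of trees. \emph{Ann. of Math.} 49:583--599, 1948.

\bibitem{PaSt18}
K.~Panagiotou and B.~Stufler. Scaling limits of random P\'olya trees.
\emph{Probab. Theory Related Fields} 170:801--820, 2018.

\bibitem{ReSz67}
A.~R\'enyi and G.~Szekeres. On the height of trees.
\emph{J. Austral. Math. Soc.} 7:497--507, 1967.

\end{thebibliography}

\end{document}
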